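\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\def\r{{\mathbb R}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\pe{\overleftarrow{e}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\it Proof#1.}\ }

\begin{document}

\centerline{\Large\bf Gumbel fluctuations of the slow random walk}
\medskip
\centerline{\Large\bf in random environment on a tree}
\bigskip\bigskip

{\leftskip=2truecm\rightskip=2truecm\small
\noindent{\slshape\bfseries Summary.} We study a recurrent random walk in random environment on a Galton--Watson tree, in the regime where the largest generation visited in $n$ steps is equivalent to a multiple of $(\log n)^3$. We find the correct centering and show that the fluctuations are of order $(\log n)^2$. Their limit is a Gumbel law in the null recurrent case, and a randomly shifted Gumbel law in the non-lattice positive recurrent case. The main step is a sharp estimate for the effective conductance of the first $n$ generations.\par}
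\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$. Each vertex $x$ carries a vector $(A_1(x),\dots,A_{N(x)}(x))$ of positive weights, one for each of its $N(x)$ children. These vectors are independent copies of a vector $(A_1,\dots,A_N)$, and together they form the environment $\omega$. Given $\omega$, the walk $(X_n)$ starts at $e$. From $x$, it moves to the parent $\overleftarrow{x}$ or to the $i$-th child with probabilities proportional to $1$ and $A_i(x)$ respectively. As in \cite{FHS}, the root is given a parent $\pe\notin\T$, from which the walk always returns to $e$.

We write $\P$ for the law of $\omega$, $P_\omega$ for the quenched law and $\p$ for the annealed law. The measures $\P^*$ and $\p^*$ are conditioned on $\T$ being infinite. The generation of $x$ is $|x|$, with $|\pe|=-1$, and $z\le x$ means that $z\in\T$ is $x$ or an ancestor of $x$. Our object of study is
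$$X_n^*:=\max_{0\le k\le n}|X_k|.$$

Let $\psi(t):=\log\E\sum_{i=1}^N A_i^t$. Our standing assumptions are that, for some $\delta>0$,
\begin{equation}\label{H1}
\psi(0)>0,\qquad \psi(-\delta)+\psi(1+\delta)<\infty,\qquad \E(N^{1+\delta})<\infty,
\end{equation}
and that
\begin{equation}\label{H2}
\inf_{t\in[0,1]}\psi(t)=0,\qquad \psi'(1)\ge0 .
\end{equation}
There is then a unique $\theta\in(0,1]$ with $\psi(\theta)=\psi'(\theta)=0$. The walk is recurrent (Lyons and Pemantle \cite{LP}, see also \cite{FHS}). It is null recurrent if $\theta=1$ and positive recurrent if $\theta<1$. Put
$$\sigma^2:=\psi''(\theta),\qquad
\kappa:=\begin{cases}\pi/2&\text{if }\theta=1,\\ \pi&\text{if }\theta<1,\end{cases}\qquad
a:=\Big(\frac{3\sigma^2\kappa^2}{2\theta}\Big)^{1/3}.$$

For regular trees and elliptic environments, Hu and Shi \cite{HS07} discovered that $X_n^*/(\log n)^3$ is almost surely bounded away from $0$ and $\infty$. Faraud, Hu and Shi \cite[Theorems 1.1 and 1.2]{FHS} then proved that, under \eqref{H1} and \eqref{H2},
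\begin{equation}\label{FHS}
\lim_{n\to\infty}\frac{X_n^*}{(\log n)^3}=\frac1{a^3},\qquad\p^*\text{-a.s.}
\end{equation}
Later, Hu and Shi \cite{HS16} showed that $|X_n|$ itself is of order $(\log n)^2$ when $\theta=1$. To our knowledge, no bound on the error in \eqref{FHS} has been available.

To state the results, let $V(x)$ be minus the sum of the logarithms of the weights along the path from $e$ to $x$, and let
$$D_\infty:=\lim_{n\to\infty}\sum_{|x|=n}\theta V(x)\ee^{-\theta V(x)},\qquad \Sigma:=\sum_{x\in\T}\ee^{-V(x)} .$$
The limit $D_\infty$ exists, and is positive and finite $\P^*$-a.s. (\cite{BK}, \cite{Aid}). The sum $\Sigma$ is finite when $\theta<1$. The environment is called {\it lattice} if, for some $h>0$, almost surely all the $\log A_i$ belong to $h{\mathbb Z}$. Finally, set
$$\Xi_n:=a\,(X_n^*)^{1/3}-u_n,\qquad
u_n:=\begin{cases}\log n-\log\log n&\text{if }\theta=1,\\ \log n&\text{if }\theta<1.\end{cases}$$

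\begin{theorem}\label{t:law}
Assume \eqref{H1} and \eqref{H2}.

{\rm(i)} If $\theta=1$, there is a constant $c_1\in(0,\infty)$ such that for all $x\in\r$,
$$P_\omega\{\Xi_n\le x\}\to\exp(-c_1\ee^{-x})\qquad\text{in $\P^*$-probability.}$$

{\rm(ii)} If $\theta<1$, the sequence $(\Xi_n)$ is tight under $\p^*$. If moreover the environment is non-lattice, there is a constant $c_2\in(0,\infty)$ such that for all $x\in\r$,
$$\p^*\{\Xi_n\le x\}\to\E^*\exp\big(-c_2\,D_\infty\,\Sigma^{-\theta}\,\ee^{-\theta x}\big).$$
\end{theorem}

\begin{theorem}\label{t:as}
Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-almost surely,
$$\liminf_{n\to\infty}\frac{\Xi_n}{\log\log n}=0,\qquad 1\le\limsup_{n\to\infty}\frac{\Xi_n}{\log\log n}\le\frac1\theta .$$
\end{theorem}

\begin{remark}{\rm
(i) For $\theta=1$, the two theorems say that
$$\frac{3\pi^2\sigma^2}{8}\,X_n^*=(\log n)^3-3(\log n)^2\log\log n+3(\log n)^2\,G_n,$$
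where $G_n$ converges in law to a Gumbel variable, and $G_n/\log\log n$ has almost sure lower and upper limits $0$ and $1$. The quenched limit law does not depend on $\omega$.

(ii) The environments of \cite{HS07} satisfy \eqref{H1}. In that paper the root has no parent. Erasing the steps to and from $\pe$ changes nothing in our statements, except that $\Sigma$ becomes $\Sigma-1$.

(iii) Two questions remain open when $\theta<1$: the value of the upper limit in Theorem \ref{t:as}, and the behaviour beyond tightness in the lattice case, where we expect oscillations. We have no closed formula for $c_1$ or $c_2$.

(iv) The closest results of this precision concern branching Brownian motion with absorption. Following Kesten \cite{Kes}, the critical survival probability was found up to constants by Berestycki, Berestycki and Schweinsberg \cite{BBS}, and up to equivalence by Maillard and Schweinsberg \cite{MS}; see also Roberts \cite{Rob}. We borrow from these works the use of a sine weight on an interval of length proportional to $n^{1/3}$. Our equation \eqref{ode} is a counterpart of the evolution equation of Neveu's branching process, which appears in \cite{MS} with the same coefficient $2/3$. \qed}
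\end{remark}

Section \ref{s:rec} states a theorem on conductances and explains its proof. Theorems \ref{t:law} and \ref{t:as} are deduced from it in Section \ref{s:walk}. The limit \eqref{FHS} is used as an input. The letters $c$ and $C$ stand for positive finite constants, independent of $n$, which may change from line to line.

\section{An associated recursion}\label{s:rec}

Let $\beta_n$ be the quenched probability that the walk reaches generation $n$ before $\pe$. It is the effective conductance between $\pe$ and generation $n$ when each edge $(\overleftarrow{x},x)$ has conductance $\ee^{-V(x)}$. Write $\beta_n^{(x)}$ for the same quantity in the subtree rooted at $x$, and $\beta_n^{(i)}$ when $x$ is the $i$-th child of $e$. The sequence $(\beta_n)$ is non-increasing, $\beta_0=1$, and, as in \cite{HS07},
\begin{equation}\label{rec}
\beta_{n+1}=f(Y_n),\qquad f(y):=\frac y{1+y},\qquad Y_n:=\sum_{i=1}^Ny_i,\qquad y_i:=A_i\beta_n^{(i)}.
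\end{equation}
Rousselin \cite{Rou} analysed this recursion in the subdiffusive regime $\psi'(1)<0$. In our regime, $\beta_n$ was known only up to a factor $\ee^{o(n^{1/3})}$. Let
$$L_n:=a\,n^{1/3}.$$

\begin{theorem}\label{t:beta}
Assume \eqref{H1} and \eqref{H2}.

{\rm(i)} The sequence $L_n+\log\beta_n$ is tight under $\P^*$, and $\sup_n\E[(\ee^{L_n}\beta_n)^s]<\infty$ for $0<s<\theta$.

{\rm(ii)} If $\theta=1$, or if the environment is non-lattice, there is $c_0\in(0,\infty)$ such that for all $t\ge0$ and all bounded measurable $\Psi=\Psi(\omega)$,
$$\E\big[\Psi\exp(-t\,\ee^{L_n}\beta_n)\big]\to\E\big[\Psi\exp(-c_0\,t^\theta D_\infty)\big].$$

{\rm(iii)} If $\theta=1$, then $\ee^{L_n}\beta_n\to c_0D_\infty$ in $\P$-probability, and $n^{-1/3}\ee^{L_n}\E(\beta_n)$ has a positive and finite limit.
\end{theorem}

Let $(S_j)$ be the random walk with $\E g(S_1)=\E\sum_iA_i^\theta g(-\log A_i)$. It is centered with variance $\sigma^2$, and the many-to-one formula reads
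\begin{equation}\label{mto}
\E\sum_{|x|=j}g(V(z),\,z\le x)=\E\big[\ee^{\theta S_j}g(S_i,\,i\le j)\big].
\end{equation}
Put $Qg(x):=\E g(x+S_1)$ and $\Lambda:=N+\sum_iA_i$. By H\"older's inequality and \eqref{H1}, $\Lambda$ has a moment of some order larger than $1$. We fix $0<\eta<\min(\delta,\theta/4)$ so small that $\E\Lambda^{1+4\eta/\theta}<\infty$, and that $\theta+\eta<1$ if $\theta<1$. Note that $\E\ee^{\eta|S_1|}<\infty$.

Define four positive measures on $\r$ by
\begin{align*}
\mu_n(g)&:=\E[\beta_n^\theta\, g(-\log\beta_n)],&
J_n(g)&:=\E\sum_iy_i\int_{y_i}^{Y_n}u^{\theta-2}g(-\log u)\d u,\\
\mu_n'(g)&:=\E[Y_n^\theta\, g(-\log Y_n)],&
I_n(g)&:=\E\int_{f(Y_n)}^{Y_n}u^{\theta-1}g(-\log u)\d u .
\end{align*}
Terms in which $\beta_n$, $Y_n$ or $y_i$ vanishes count as zero. The following identity drives the whole proof.

\begin{proposition}\label{p:id}
If $g\in C^1(\r)$ and $|g(x)|+|g'(x)|\le C\ee^{\eta|x|}$, then
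\begin{equation}\label{id0}
\mu_n'(g)=\mu_n(Qg)-J_n((1-\theta)g+g'),\qquad \mu_{n+1}(g)=\mu_n'(g)-I_n(\theta g-g').
\end{equation}
Consequently,
\begin{equation}\label{id}
\mu_{n+1}(g)=\mu_n(Qg)-J_n((1-\theta)g+g')-I_n(\theta g-g').
\end{equation}
\end{proposition}

\pf{} Let $G(u):=u^\theta g(-\log u)$. Then $\E\sum_iG(y_i)=\mu_n(Qg)$, while
$$G(Y_n)-\sum_iG(y_i)=\sum_iy_i\int_{y_i}^{Y_n}\Big(\frac{G(u)}u\Big)'\d u,\qquad G(Y_n)-G(\beta_{n+1})=\int_{f(Y_n)}^{Y_n}G'(u)\d u .$$
Take expectations. They are finite by Lemma \ref{l:mom} below, whose proof does not use the proposition. \qed

We write
$$M_n:=\mu_n(1),\qquad b_n:=I_n(1),\qquad F_n:=J_n(1)=:\ee^{-\theta m_n},$$
and let $\bar J_n$ be the image of $J_n/F_n$ under $x\mapsto x-m_n$. We have $b_n=\E B(Y_n)$ and $F_n=\E\Phi(y_1,\dots,y_N)$, where
$$B(y):=\frac{y^\theta-f(y)^\theta}\theta,\qquad \Phi(y_1,\dots,y_N):=\sum_iy_i\int_{y_i}^{y_1+\dots+y_N}u^{\theta-2}\d u .$$
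Here $B'>0$ on $(0,\infty)$. The function $\Phi$ is continuous and homogeneous of degree $\theta$, and $\partial_i\Phi=\theta\int_{y_i}^{y_1+\dots+y_N}u^{\theta-2}\d u$ is positive as soon as another coordinate is. In particular, $(b_n)$ and $(F_n)$ are positive and non-increasing.

We shall see that $I_n$ lives near $0$ and $J_n$ near $m_n$. So \eqref{id} describes a random walk on $[0,m_n]$ which is absorbed at $0$. At $m_n$, it is reflected if $\theta=1$ and absorbed if $\theta<1$. This accounts for the two values of $\kappa$. The aim is to show that $L_n-m_n$ converges, and we proceed as follows.
\begin{itemize}
\item Section \ref{s:apriori}: localization of $I_n$ and $J_n$.
\item Section \ref{s:profile}: the profile of $\mu_n$ on the scale $L_n$.
\item Section \ref{s:ends}: the behaviour near $m_n$ and near $0$.
\item Section \ref{s:second}: a stable difference equation for $L_n-m_n$, and Theorem \ref{t:beta}.
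\end{itemize}

\section{Proof of Theorem \ref{t:beta}: a priori bounds}\label{s:apriori}

By \eqref{rec}, or by keeping a single path in the network, every vertex $v$ satisfies
\begin{equation}\label{path}
\frac1{\beta_n}\le\frac1{\beta_{n+|v|}}\le\sum_{z<v}\ee^{V(z)}+\frac{\ee^{V(v)}}{\beta_n^{(v)}} .
\end{equation}
This gives a Harnack inequality for $p_n(x):=\P\{\beta_n>\ee^{-x}\}$.

\begin{lemma}\label{l:har}
For $0<\eps<\theta$, there are $x_0>d>0$ and $p_*\in(0,1)$ such that for all $n$ and all $x\ge x_0$,
$$p_n(x\pm d)\ge\ee^{(\pm\theta-\eps)d}\min\{p_n(x),p_*\}.$$
\end{lemma}

\pf{} Let $y=\pm d$ and $j=\lceil d^2\rceil$. By \eqref{mto}, the mean number of vertices with $|v|=j$ and $V(v)\le y-1$ is at least
$$\ee^{\theta y-\eps d/2}\,\P\{y-\eps d/2\le S_j\le y-1\}.$$
By the central limit theorem, we can fix $d$ so large that this exceeds $\ee^{\theta y-\eps d}$. Let ${\cal N}$ count those of these vertices that also satisfy $\sum_{z<v}\ee^{V(z)}\le\frac12\ee^{x_0-d}$. For $x_0$ large, $\E{\cal N}>\ee^{\theta y-\eps d}$.

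If $x\ge x_0$ and one of the counted vertices has $\beta_n^{(v)}>\ee^{-x}$, then $\beta_n>\ee^{-x-y}$ by \eqref{path}. Thus $p_n(x+y)\ge\E[1-(1-p_n(x))^{\cal N}]$. The function $p\mapsto\E[1-(1-p)^{\cal N}]$ is increasing and has slope $\E{\cal N}$ at $0$, which proves the lemma. \qed

\begin{lemma}\label{l:mom}
For $0<s<\theta<s'\le\theta+\eta$,
\begin{gather}
\E\beta_n^s\le C\ee^{-sm_n},\qquad \E\beta_n^{s'}+\E Y_n^{s'}\le Cb_n,\label{mom}\\
\int\ee^{\eta|u|}\bar J_n(\mathrm du)\le C,\qquad \int\ee^{\eta|x|}I_n(\mathrm dx)\le Cb_n.\label{loc}
\end{gather}
\end{lemma}

\pf{} We have $\int_1^{1+r}u^{\eta-1}\d u\le Cr^{2\eta}$ for $r\ge0$. Hence, for $|\gamma|\le\eta$,
\begin{equation}\label{ptw}
\sum_iy_i\int_{y_i}^{Y_n}u^{\theta-2+\gamma}\d u\le C\sum_iy_i^{\theta+\gamma-2\eta}(Y_n-y_i)^{2\eta}.
\end{equation}
Given $(A_i)$, the variables $y_i$ and $Y_n-y_i$ are independent. By Jensen's inequality and the subadditivity of $y\mapsto y^{\theta/2}$, the conditional mean of \eqref{ptw} is at most
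\begin{equation}\label{cond}
C\,\Lambda^{1+4\eta/\theta}\;\E\big[\beta_n^{\theta+\gamma-2\eta}\big]\,\big(\E\beta_n^{\theta/2}\big)^{4\eta/\theta}.
\end{equation}
In particular $F_n<\infty$.

Since $\P\{N\ge2\}>0$, monotonicity and homogeneity of $\Phi$ give $F_n\ge c\,\ee^{-\theta x}p_n(x)^2$. So $p_n(x)<p_*$ for $x\le m_n-C$. Iterating Lemma \ref{l:har} upwards from $x$ to $m_n-C$ yields $p_n(x)\le C\ee^{-(\theta-\eps)(m_n-x)}$. This holds first for $x\ge x_0$, and then for all $x\ge0$ by monotonicity. Iterating downwards yields $p_n(x)\le C\ee^{(\theta+\eps)x}p_n(x_0)$, and $p_n(x_0)\le Cb_n$ because $B$ is positive and increasing.

As $\eps$ is arbitrary, the two bounds on moments of $\beta_n$ follow. The bound on $\E Y_n^{s'}$ follows by subadditivity if $\theta<1$, and from $Y_n^{s'}\le(\sum_iA_i)^{s'-1}\sum_iA_i(\beta_n^{(i)})^{s'}$ if $\theta=1$.

Taking $\gamma=\pm\eta$ in \eqref{cond} now gives the first part of \eqref{loc}. For the second, $\int_{f(y)}^yu^{\theta-1}\max(u^\eta,u^{-\eta})\d u\le Cy^{\theta+\eta}$ for all $y>0$. \qed

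\begin{lemma}\label{l:rough}
We have $m_n\sim L_n$ and $\log M_n\sim-\theta L_n$.
\end{lemma}

\pf{} Let $\tau_n$ be the hitting time of generation $n$. By \eqref{FHS}, $\log\tau_n\sim L_n$, $\p^*$-a.s. Counting excursions from $\pe$ gives $P_\omega\{\tau_n\le j\}\le(j+1)\beta_n$. The commute time identity gives
$$\beta_n\,E_\omega(\tau_n)\le2\sum_{|x|\le n}\ee^{-V(x)}\le2\sum_{j\le n}\Big(\sum_{|x|=j}\ee^{-\theta V(x)}\Big)^{1/\theta}.$$
The last sum is almost surely $O(n)$, since the inner sums form a non-negative martingale. Therefore $\log\beta_n\sim-L_n$, $\P^*$-a.s. On extinction, $\beta_n=0$ eventually.

By \eqref{cond} with $\gamma=0$ and Jensen's inequality, $\E[(\ee^{m_n}\beta_n)^{\theta-\eta}]\ge c$. Together with \eqref{mom}, this shows that $\P\{c\le\ee^{m_n}\beta_n\le C\}\ge c$. Hence $m_n\sim L_n$. It also shows that $c\,\ee^{-\theta m_n}\le M_n\le C_s\ee^{-sm_n}$ for all $s<\theta$. \qed

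\section{Proof of Theorem \ref{t:beta}: the profile}\label{s:profile}

Let
$$k_n:=\frac\kappa{L_n},\qquad \lambda_n:=\frac{\sigma^2k_n^2}2=\frac{\theta L_n}{3n},\qquad n(t):=\lfloor(t/a)^3\rfloor .$$
Write $M(t):=M_{n(t)}$, and let $\rho_t$ be the image of $\mu_{n(t)}$ under $x\mapsto\kappa x/t$. The measure $\ee^{\theta x}\mu_n(\mathrm dx)$ has mass at most $1$. So Lemma \ref{l:rough} gives, for every $\eps>0$,
\begin{equation}\label{tail}
\int_{y>\kappa+\eps}y^2\rho_t(\mathrm dy)=o(M(t)).
\end{equation}

\begin{proposition}\label{p:profile}
As $t\to\infty$, $\rho_t/M(t)$ converges weakly to the probability measure $\rho$ on $[0,\kappa]$ with density proportional to $\sin y$. Moreover, $M_{n+1}\sim M_n$, and
\begin{equation}\label{flux}
\begin{cases}k_nF_n\sim b_n\sim\lambda_nM_n&\text{if }\theta=1,\\
(1-\theta)F_n\sim\theta b_n\sim\lambda_nM_n/2&\text{if }\theta<1.\end{cases}
\end{equation}
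\end{proposition}

\pf{} Let $F_n^*:=F_n/L_n$ if $\theta=1$, and $F_n^*:=(1-\theta)F_n$ if $\theta<1$. Write $\iota(x):=x$. By \eqref{id}, \eqref{loc} and Lemma \ref{l:rough},
\begin{align}
M_n-M_{n+1}&=(1-\theta)F_n+\theta b_n,\label{loss0}\\
\mu_n(\iota)-\mu_{n+1}(\iota)&=(1+o(1))L_nF_n^*+O(b_n).\label{loss1}
\end{align}
Consider the window $n(t)\le n<n(t+s)$, with $s$ in a bounded subset of $\r_+$. For fixed $s>0$, its length is equivalent to $\theta s/\lambda_{n(t)}$. By \eqref{tail}, \eqref{loss0} and \eqref{loss1}, the sum of $b_n+F_n^*$ over the window is $O(M(t))$.

Let $\phi(y)$ be $\sin jy$ or $\cos jy$, and $g(x):=\phi(\kappa x/t)$. For $n$ in the window, \eqref{id} and \eqref{loc} give
$$\mu_{n+1}(g)=(1-j^2\lambda_{n(t)})\mu_n(g)-\theta b_n\phi(0)-F_n^*\phi^\sharp+O(t^{-3}M_n)+o(b_n+F_n^*),$$
where $\phi^\sharp:=\kappa\phi'(\kappa)$ if $\theta=1$, and $\phi^\sharp:=\phi(\kappa)$ if $\theta<1$. Let ${\cal A}$ be the set of odd positive integers if $\theta=1$, and of all positive integers if $\theta<1$. For $\phi=\sin(j\,\cdot)$ with $j\in{\cal A}$, both $\phi(0)$ and $\phi^\sharp$ vanish. For $\phi=\cos(2j\,\cdot)$, both are non-negative.

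We iterate over the window. By \eqref{tail}, replacing the scale $t$ by $t+s$ costs $o(M(t))$. So, uniformly in bounded $s$,
\begin{align}
\rho_{t+s}(\sin(j\,\cdot))&=\ee^{-\theta j^2s}\rho_t(\sin(j\,\cdot))+o(M(t)),&&j\in{\cal A},\label{sin}\\
\rho_{t+1}(\cos(2j\,\cdot))&\le(\ee^{-4\theta j^2}+o(1))M(t),&&j\ge1.\label{cos}
\end{align}

We first show that $z(t):=\rho_t(\sin)/M(t)$ stays away from $0$. Since $1\le\cos2y+2\sin y$ on $[0,\kappa]$, we get from \eqref{tail}, \eqref{sin} and \eqref{cos} that
$$\frac{M(t+1)}{M(t)}\le\ee^{-\theta}\big(2z(t)+\ee^{-3\theta}\big)+o(1),\qquad z(t+1)\frac{M(t+1)}{M(t)}=\ee^{-\theta}z(t)+o(1).$$
Fix $z_0>0$ with $2z_0+\ee^{-3\theta}<1$. If $z(t)<z_0$ for all large integers $t$, the first relation contradicts $\log M(t)\sim-\theta t$. If $t$ is large and $z(t)\ge z_0$, the two relations give $z(t+1)\ge z_0$. Hence $z(t)\ge z_0$ for all large integers $t$. By \eqref{sin}, $z(t)\ge c$ for all large real $t$.

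It follows from \eqref{sin} that $\limsup_tM(t-s)/M(t)\le C\ee^{\theta s}$, with $C$ independent of $s$. Let $\rho^*$ be a limit point of $\rho_t/M(t)$. It is a probability measure on $[0,\kappa]$. For $j\in{\cal A}\setminus\{1\}$, \eqref{sin} gives $|\rho^*(\sin(j\,\cdot))|\le C\ee^{-\theta(j^2-1)s}$ for all $s$, so this integral vanishes.

The functions $\sin jy/\sin y$, $j\in{\cal A}$, span a dense subspace of $C[0,\kappa]$. Therefore $\rho^*$ is a multiple of $\sin y\d y$, plus possible atoms at the zeros of the sine. The total mass of these atoms is $\lim_j\rho^*(\cos(2j\,\cdot))$, which is zero by \eqref{cos}. Thus $\rho^*=\rho$.

By \eqref{sin} again, $M(t+s)\sim\ee^{-\theta s}M(t)$, and in particular $M_{n+1}\sim M_n$. Summing \eqref{loss1} over the window gives
$$\sum_{n(t)\le n<n(t+s)}F_n^*\sim(1-\ee^{-\theta s})\,\frac{\rho(\iota)}\kappa\,M(t).$$
Since $F_n^*$ is monotone, we may compare $F^*_{n(t)}$ with its averages over $[n(t-s),n(t))$ and $[n(t),n(t+s))$, and then let $s\to0$. This gives $F_n^*\sim\lambda_nM_n\rho(\iota)/\kappa$. In the same way, \eqref{loss0} gives $(1-\theta)F_n+\theta b_n\sim\lambda_nM_n$. As $\rho(\iota)$ equals $1$ if $\theta=1$ and $\pi/2$ if $\theta<1$, \eqref{flux} follows. \qed

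In particular,
\begin{equation}\label{slow}
F_{n+1}\sim F_n,\qquad b_{n+1}\sim b_n,\qquad F_n=O(L_nb_n).
\end{equation}

\section{Proof of Theorem \ref{t:beta}: the two ends}\label{s:ends}

\subsection{Near $m_n$}

We use the description of the fixed points of the smoothing transform, which goes back to Durrett and Liggett \cite{DL}.

\begin{fact}[Alsmeyer, Biggins and Meiners {\cite[Corollary 2.3]{ABM}}]\label{f:abm}
Let $W\ge0$ be finite and not almost surely zero. Assume that $W$ has the law of $\sum_iA_iW_i$, where the $W_i$ are independent copies of $W$, independent of $(A_i)$. Then $\E\ee^{-tW}=\E\exp(-\chi(t)t^\theta D_\infty)$, where $\chi$ is positive and multiplicatively periodic, and $\chi(t)t^\theta$ is non-decreasing. If $\theta=1$, or if the environment is non-lattice, $\chi$ is constant.
\end{fact}

\begin{lemma}\label{l:front}
The sequence $m_n+\log\beta_n$ is tight under $\P^*$. If $\theta=1$, or if the environment is non-lattice, then $\E\exp(-t\ee^{m_n}\beta_n)\to\E\exp(-\chi t^\theta D_\infty)$ for a constant $\chi>0$, and $\bar J_n$ converges weakly to a probability measure $\bar J$.
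\end{lemma}

\pf{} By \eqref{mom}, every subsequence has a further subsequence along which $\ee^{m_n}(\beta_n,\beta_{n+1})$ converges in law to some $(W,W')$. We have $W'\le W$, and by \eqref{rec}, $W'$ has the law of $\sum_iA_iW_i$.

Given $(A_i)$, the variables $\Phi(\ee^{m_n}y_1,\dots,\ee^{m_n}y_N)$ are bounded in $L^p$ for some $p>1$, by \eqref{ptw} and \eqref{mom}. By \eqref{cond}, their conditional means are dominated by an integrable variable. We may therefore pass to the limit in $\ee^{\theta m_n}F_n=1$, and in $\ee^{\theta m_n}F_{n+1}$, which tends to $1$ by \eqref{slow}. This gives
$$\E\Phi(A_1W_1,\dots,A_NW_N)=\E\Phi(A_1W_1',\dots,A_NW_N')=1,$$
where the pairs $(W_i,W_i')$ are independent copies of $(W,W')$. In particular $\P\{W'>0\}>0$. Strict monotonicity of $\Phi$ then forces $W=W'$ a.s., so Fact \ref{f:abm} applies to $W$. It shows that $\P\{W=0\}$ is the extinction probability. Since $\beta_n=0$ eventually on extinction, tightness under $\P^*$ follows.

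If $\chi$ is constant, it is determined by the last display and the homogeneity of $\Phi$. The law of $W$ is then the same for all subsequences. The same domination shows that $\bar J_n(g)$ converges for every bounded continuous $g$. \qed

\subsection{Near the origin}

Let $h$ be the span of $S_1$ in the lattice case, and $h:=1$ otherwise.

\begin{lemma}\label{l:origin}
There is an $h$-periodic function $q\in C^1(\r)$, with Lipschitz derivative and constant in the non-lattice case, such that
$$I_n\big(\theta(\iota-q)-(1-q')\big)=o(b_n).$$
\end{lemma}

\pf{} Put $\tilde g(x):=(1+\ee^{-x})^{-\theta}g(\log(1+\ee^x))$, so that $\mu_{n+1}(g)=\mu_n'(\tilde g)$. Define
$$Kg:=Q\tilde g,\qquad \Delta g:=Qg-Kg .$$
Then $K$ is a sub-Markov kernel on $\r_+$. Let $w(x):=\ee^{-\eta x/2}$, and let ${\cal C}$ be the class of continuous functions on $\r$ bounded by a multiple of $w$. If $g$ is Lipschitz, then $g-\tilde g$ and $\Delta g$ belong to ${\cal C}$.

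\medskip\noindent{\it Step 1: limit points of $\mu_n/b_n$ are $K$-invariant.} For $g\in C^1_c(\r)$, the $J_n$ term in \eqref{id0} is $O(F_n\ee^{-\eta m_n})=o(b_n)$, by \eqref{loc} and \eqref{slow}. By \eqref{mom}, the measures $\mu_n/b_n$ and $\mu_n'/b_n$ give bounded integrals to $\ee^{-\eta x}+\ee^{-\eta x/4}$. By approximation,
$$\mu_n'(g)=\mu_n(Qg)+o(b_n),\qquad g\in{\cal C}.$$
Hence, for Lipschitz $g\in C^1(\r)$,
\begin{equation}\label{ID}
I_n(\theta g-g')=\mu_n'(g-\tilde g)=\mu_n(\Delta g)+o(b_n).
\end{equation}
For $g=1$, this says that $\E\bar B(\beta_n)\sim b_n$, where $\bar B(y):=\E\sum_iB(A_iy)$. So $\E[\bar B(\beta_n)-\bar B(\beta_{n+1})]=o(b_n)$ by \eqref{slow}.

Now $\beta_{n+1}\le\beta_n$, and the slope of $\bar B$ is bounded away from zero on compact subsets of $(0,1]$. It follows that $\mu_{n+1}(g)=\mu_n(g)+o(b_n)$ for $g\in C^1_c(\r)$. For such $g$ we also have $\mu_{n+1}(g)=\mu_n(Kg)+o(b_n)$.

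Thus every vague limit point $\nu$ of $\mu_n/b_n$ satisfies $\nu K=\nu$ and $\nu(w)<\infty$, and the convergence extends to test functions in ${\cal C}$. By \eqref{ID}, it suffices to find $q$ such that $\nu(\Delta(\iota-q))=0$ for every such $\nu$.

\medskip\noindent{\it Step 2: construction of $q$.} We use a renewal argument of the kind found in \cite{DL} and \cite{Gol}. By induction, with $R_j:=\sum_{i=1}^j\ee^{-S_i}$,
$$K^jg(x)=\E\big[(1+\ee^{-x}R_j)^{-\theta}\,g(S_j+\log(\ee^x+R_j))\big].$$
So $K^j1\to0$ locally uniformly. Moreover, the first two derivatives of $K^jg$ are bounded by $CK^j(|g|+|g'|+|g''|)$, with $C$ independent of $j$.

As $x\to\infty$, $Kw(x)/w(x)\to\E\ee^{-\eta S_1/2}>1$. Also, $1-K1$ is continuous and positive. Hence, for $C$ large, $(C-w)-K(C-w)\ge cw$ on $\r_+$. It follows that $\sum_{i\ge j}K^iw\le CK^j1$. Since $\Delta\iota$ and its first two derivatives are $O(w)$, the function
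$$r_0:=\sum_{j\ge0}K^j\Delta\iota$$
is $C^2$ on $\r_+$, and is bounded together with its first two derivatives. It satisfies $r_0-Kr_0=\Delta\iota=\iota-K\iota$.

Extend $r_0$ to a $C^2$ function on $\r$ vanishing on $(-\infty,-1]$. On $\r_+$ we have $r_0-Qr_0=\Delta\iota-\Delta r_0=O(w)$. Let $\varsigma:=\inf\{j\ge1:S_j<0\}$. We use three classical facts (see \cite[Chapters XII and XVIII]{Fel}):
\begin{itemize}
\item $\E\sum_{j<\varsigma}w(S_j)<\infty$, by duality;
\item $\E|S_\varsigma|<\infty$;
\item $S_\varsigma$ has the same lattice type and span as $S_1$.
\end{itemize}
By optional stopping, the continuous function $r_0(x)-\E r_0(x+S_\varsigma)$ is $O(w(x))$, and it vanishes for $x\le-1$. The key renewal theorem then shows that $q(x):=\lim_{i\to\infty}r_0(x+ih)$ exists, and is constant in the non-lattice case.

The bounds on the derivatives of $r_0$ show that $q$ has the required regularity and that $r:=r_0-q$ tends to $0$ at $+\infty$. Since $Qq=q$,
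$$r-Kr=\Delta(\iota-q)\qquad\text{on }\r_+ .$$

\noindent{\it Step 3: $\nu(r-Kr)=0$.} The function $U:=\iota-r_0$ satisfies $KU=U$ and tends to $+\infty$. Fix $\eps>0$, and $x_1$ such that $|r|\le\eps/2$ on $(x_1,\infty)$. For $0<\eps'<1$, put
$$v_0:=\pm r+\eps-\eps'U,\qquad {\cal E}:=\{x>x_1:v_0(x)<0\},\qquad v:=v_0{\bf 1}_{{\cal E}^c}.$$
The function $v$ is bounded and has bounded support. Also $v\ge v_0$ and $v\ge-C{\bf 1}_{[0,x_1]}$, with $C$ independent of $\eps'$. Therefore
$$v-Kv\le\pm\Delta(\iota-q)+\eps\Delta1\ \text{ on }{\cal E}^c,\qquad v-Kv\le CK{\bf 1}_{[0,x_1]}\ \text{ on }{\cal E}.$$
Both right-hand sides are $\nu$-integrable, and $\nu(v-Kv)=0$ by invariance. As $\eps'\to0$, ${\bf 1}_{\cal E}\to0$ pointwise. Dominated convergence gives $\pm\nu(\Delta(\iota-q))+\eps\,\nu(\Delta1)\ge0$. Letting $\eps\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{t:beta}: conclusion}\label{s:second}

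\begin{proposition}\label{p:m}
The sequence $\xi_n:=L_n-m_n$ is bounded. It converges if $\theta=1$, or if the environment is non-lattice.
\end{proposition}

\pf{} Let $q$ be either $0$ or the function of Lemma \ref{l:origin}. In both cases $q(x+S_1)=q(x)$ a.s. Set
$$g_n(x):=\sin(k_nx)-k_nq(x)\cos(k_nx),\qquad Z_n:=\mu_n(g_n).$$
By Proposition \ref{p:profile}, $Z_n\sim\rho(\sin)M_n=\frac\pi4M_n$. We compute $Z_{n+1}$ from \eqref{id} with precision $Z_n/n$. Note that $k_n^3$ is a constant multiple of $1/n$.

\medskip\noindent{\it The bulk.} Uniformly in $x\ge0$,
\begin{align*}
Qg_n(x)&=(1-\lambda_n)g_n(x)-\tfrac16k_n^3\,\E(S_1^3)\cos(k_nx)+O(k_n^4),\\
g_{n+1}(x)-g_n(x)&=-\tfrac1{3n}\,k_nx\cos(k_nx)+o\big(\tfrac1n\big)(1+k_nx)^2 .
\end{align*}
By Proposition \ref{p:profile} and \eqref{tail}, there is a real constant $\alpha_1$ such that
\begin{equation}\label{bulk}
\mu_n(Qg_n)+\mu_{n+1}(g_{n+1}-g_n)=Z_n\Big(1-\lambda_n+\frac{\alpha_1+o(1)}n\Big).
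\end{equation}

\noindent{\it The origin.} We have $\theta g_n-g_n'=k_n[\theta(\iota-q)-(1-q')]+O(k_n^3(1+|x|)^3)$. By \eqref{flux}, $k_nb_n=O(Z_n/n)$. So \eqref{loc} gives
\begin{equation}\label{orig}
I_n(\theta g_n-g_n')=\frac{\epsilon_n}n\,Z_n,
\end{equation}
where $(\epsilon_n)$ is bounded. If $q$ is the function of Lemma \ref{l:origin}, then $\epsilon_n\to0$.

\medskip\noindent{\it The other end.} At $x=m_n+u$, we have $k_nx=\kappa-k_n(\xi_n-u)$, and $k_n\xi_n\to0$ by Lemma \ref{l:rough}. We expand the sine and cosine at $\kappa$ and use \eqref{loc}. By \eqref{flux}, the resulting prefactor, $k_n^2F_n$ if $\theta=1$ and $(1-\theta)k_nF_n$ if $\theta<1$, is equivalent to $\frac{2\theta}{3n}Z_n$. This gives
\begin{equation}\label{frontterm}
J_n((1-\theta)g_n+g_n')=\frac{2\theta}{3n}\,Z_n\big[\Gamma_n(m_n,\xi_n)+o(1+|\xi_n|)\big],
\end{equation}
where, with $q$ and $q'$ evaluated at $m+u$,
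$$\Gamma_n(m,\xi):=\begin{cases}
\displaystyle\int\big[(1-q')(\xi-u)+q\big]\bar J_n(\mathrm du)&\text{if }\theta=1,\\[3mm]
\displaystyle\int\Big[\xi-u+q-\frac{1-q'}{1-\theta}\Big]\bar J_n(\mathrm du)&\text{if }\theta<1.
\end{cases}$$

\noindent{\it The difference equation.} By \eqref{flux}, $Z_n\sim c_*L_n^\gamma\ee^{-\theta m_n}$ for some $c_*>0$, where $\gamma=1$ if $\theta=1$ and $\gamma=2$ if $\theta<1$. Define $\zeta_n$ by
$$Z_n=c_*L_n^\gamma\,\ee^{-\theta L_n+\theta\zeta_n},$$
so that $\zeta_n-\xi_n\to0$. By \eqref{id} and \eqref{bulk}--\eqref{frontterm}, $Z_{n+1}/Z_n=1+O(n^{-2/3})$, so taking its logarithm introduces an error $o(1/n)$. Since $\theta(L_{n+1}-L_n)=\lambda_n+o(1/n)$, the terms $\lambda_n$ cancel. We obtain, for a real constant $\alpha_2$,
\begin{equation}\label{ode}
\zeta_{n+1}-\zeta_n=-\frac2{3n}\Big[\Gamma_n(m_n,\xi_n)-\alpha_2+\frac{3\epsilon_n}{2\theta}+o(1+|\zeta_n|)\Big].
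\end{equation}

First take $q=0$. The bracket is then $(1+o(1))\zeta_n+O(1)$. So $|\zeta_n|$ decreases whenever $n$ and $|\zeta_n|$ are large, and otherwise moves by a bounded amount. Hence $(\xi_n)$ is bounded.

Now assume that $\theta=1$ or that the environment is non-lattice, and take $q$ from Lemma \ref{l:origin}. By Lemma \ref{l:front} and \eqref{loc}, $\Gamma_n$ converges to the function $\Gamma$ defined with $\bar J$ in place of $\bar J_n$, uniformly in $m$ and in bounded $\xi$. This function is continuous and $h$-periodic in $m$. Since $q'$ has mean zero, the average of $\Gamma(\cdot,\xi)$ over a period is $\xi$ plus a constant.

Let $n_i:=n(ih)$, so that $n_{i+1}-n_i\sim3n_i/i$. For $n_i\le n<n_{i+1}$, \eqref{ode} shows that $\zeta_n=\zeta_{n_i}+O(1/i)$. Thus $m_n=L_n-\zeta_{n_i}+o(1)$, and $L_n$ runs through one period in asymptotically equal steps. Summing \eqref{ode} over this block gives, for a real constant $\alpha_3$,
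$$\zeta_{n_{i+1}}-\zeta_{n_i}=-\frac2i\big[\zeta_{n_i}-\alpha_3+o(1)\big].$$
Since $\sum1/i=\infty$, we get $\zeta_{n_i}\to\alpha_3$, and hence $\xi_n\to\alpha_3$. \qed

\pf{ of Theorem \ref{t:beta}} Part (i) follows from Proposition \ref{p:m}, Lemma \ref{l:front} and \eqref{mom}.

Under the assumptions of (ii), the same results give $\E\exp(-t\ee^{L_n}\beta_n)\to\varphi(t):=\E\exp(-c_0t^\theta D_\infty)$, for some $c_0>0$. Fix $j$, and let ${\cal F}_j$ be generated by the first $j$ generations and their potentials. By \eqref{rec}, and because $\beta_n\to0$,
$$\ee^{L_n}\beta_n-\sum_{|x|=j}\ee^{-V(x)}\ee^{L_n}\beta_{n-j}^{(x)}\to0\qquad\text{in probability.}$$
Since $L_n-L_{n-j}\to0$, it follows that
$$\E[\exp(-t\ee^{L_n}\beta_n)\,|\,{\cal F}_j]\to\prod_{|x|=j}\varphi(t\ee^{-V(x)})=\E[\exp(-c_0t^\theta D_\infty)\,|\,{\cal F}_j]$$
in probability. The equality comes from $D_\infty=\sum_{|x|=j}\ee^{-\theta V(x)}D_\infty^{(x)}$. This proves (ii) for ${\cal F}_j$-measurable $\Psi$, and then for all $\Psi$ by $L^1$ approximation.

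If $\theta=1$, apply (ii) with $(t,\Psi)=(2,1)$ and $(t,\Psi)=(1,\ee^{-c_0D_\infty})$. It shows that $\exp(-\ee^{L_n}\beta_n)\to\exp(-c_0D_\infty)$ in $L^2$. Finally, $\E\beta_n=M_n\sim cL_n\ee^{-m_n}$ by \eqref{flux}. This proves (iii). \qed

\section{Proof of Theorems \ref{t:law} and \ref{t:as}}\label{s:walk}

Cut the trajectory into excursions, each ending with a step from $\pe$ to $e$. Let $T_\ell$ be the time at which the $\ell$-th excursion ends, $H_\ell$ its largest generation, and $H_\ell^*:=\max_{j\le\ell}H_j$. Under $P_\omega$ the excursions are i.i.d., with $P_\omega\{H_1\ge r\}=\beta_r$ and $E_\omega(T_1)=2\Sigma$. If $\ell_n:=\max\{\ell:T_\ell\le n\}$, then
\begin{equation}\label{sand}
H^*_{\ell_n}\le X_n^*\le H^*_{\ell_n+1}.
\end{equation}

\subsection{Convergence in law}

If $\theta<1$, the law of large numbers gives $\ell_n\sim\bar\ell_n:=n/(2\Sigma)$, almost surely. For $\theta=1$ we use the following result.

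\begin{fact}[Hu and Shi {\cite[Proposition 2.4]{HS16}}]\label{f:hs}
If $\theta=1$, the number of visits to $e$ up to time $n$, divided by $n/\log n$, converges in $\p^*$-probability to $\sigma^2(1+\sum_iA_i(e))/(4D_\infty)$.
\end{fact}

Each visit to $e$ is followed by a step to $\pe$ with probability $1/(1+\sum_iA_i(e))$. So, for $\theta=1$, $\ell_n/\bar\ell_n\to1$ in $\p^*$-probability, where $\bar\ell_n:=\sigma^2n/(4D_\infty\log n)$.

\medskip
\pf{ of Theorem \ref{t:law}} Fix $x$ and let $r:=n(u_n+x)+1$. Then $\{\Xi_n\le x\}=\{X_n^*<r\}$ and $L_r=u_n+x+o(1)$. By \eqref{sand}, for every $\eps>0$,
$$(1-\beta_r)^{(1+\eps)\bar\ell_n}-o(1)\le P_\omega\{X_n^*<r\}\le(1-\beta_r)^{(1-\eps)\bar\ell_n}+o(1),$$
where the errors tend to $0$ in $\P^*$-probability. Hence $P_\omega\{\Xi_n\le x\}-\exp(-\bar\ell_n\beta_r)\to0$ in $\P^*$-probability.

If $\theta=1$, Theorem \ref{t:beta}(iii) gives $\bar\ell_n\beta_r\to\frac14\sigma^2c_0\ee^{-x}$, the factor $D_\infty$ cancelling. This proves (i), with $c_1=\sigma^2c_0/4$.

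If $\theta<1$, then $\bar\ell_n\beta_r=(1+o(1))\ee^{-x}\ee^{L_r}\beta_r/(2\Sigma)$. Tightness follows from Theorem \ref{t:beta}(i). In the non-lattice case, Theorem \ref{t:beta}(ii) gives the joint limit law of $(\ee^{L_r}\beta_r,\Sigma)$ under $\P^*$. This proves (ii), with $c_2=2^{-\theta}c_0$. \qed

\subsection{Almost sure behaviour}

By the Kesten--Stigum theorem and the Borel--Cantelli lemma (recall that $\psi(-\delta)<\infty$), there are constants $c$ and $C_0$ such that, $\P^*$-a.s. for all large $j$,
\begin{equation}\label{gen}
\ee^{cj}\le\#\{x:|x|=j\}\le\ee^{C_0j},\qquad \max_{|x|=j}\sum_{z\le x}\ee^{V(z)}\le\ee^{C_0j}.
\end{equation}

\begin{lemma}\label{l:records}
Let $h_\ell:=[a(H_\ell^*)^{1/3}-\log\ell]/\log\log\ell$. Then $\p^*$-a.s., $\liminf h_\ell=0$ and $1\le\limsup h_\ell\le1/\theta$.
\end{lemma}

\pf{} By Theorem \ref{t:beta}(i), for $s<\theta$,
$$\p\{H_\ell^*\ge n(t)\}\le\E\min(1,\ell\beta_{n(t)})\le C(\ell\ee^{-t})^s .$$
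With Fatou's lemma, this gives $\liminf h_\ell\le0$. With the Borel--Cantelli lemma along $\ell=2^i$, it gives $\limsup h_\ell\le1/\theta$.

Let $\eps>0$, and for an integer $i$ put $j:=\lceil\eps\log i\rceil$. Given ${\cal F}_j$, the events $\{\beta^{(x)}_{n(i)}\ge c\,\ee^{-i}\}$, $|x|=j$, are independent. By Theorem \ref{t:beta}(i), their probability is bounded away from $0$. By \eqref{gen} and the Borel--Cantelli lemma, $\P^*$-a.s. one of them occurs for every large $i$. Then \eqref{path} gives $\beta_{n(i)}\ge c\,\ee^{-i}i^{-C_0\eps}$. Since $\eps$ is arbitrary,
$$\beta_{n(t)}\ge\ee^{-t}\,t^{-o(1)},\qquad\P^*\text{-a.s.}$$
Consequently, $P_\omega\{H_\ell^*<n(\log\ell-\eps\log\log\ell)\}$ is summable along $\ell=2^i$, so $\liminf h_\ell\ge0$. Also, $\sum_\ell P_\omega\{H_\ell\ge n(\log\ell+(1-\eps)\log\log\ell)\}=\infty$. These events are independent, so $\limsup h_\ell\ge1$. \qed

\begin{lemma}\label{l:time}
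If $\theta=1$, then $T_\ell=\ell(\log\ell)^{1+o(1)}$, $\p^*$-a.s.
\end{lemma}

\pf{} {\it Upper bound.} We use a barrier similar to that of \cite{HS16}. Let $\overline V(x):=\max_{z\le x}V(z)$. For $t\ge2$, let ${\cal V}_t$ be the set of vertices all of whose strict ancestors satisfy $\overline V-V\le\log t$.

During an excursion, the edge $(\overleftarrow x,x)$ is crossed $2\ee^{-V(x)}$ times on average, and $x$ is hit with probability $1/\sum_{z\le x}\ee^{V(z)}\le\ee^{-\overline V(x)}$. To reach a vertex of $\T\setminus{\cal V}_t$, the walk must hit some $x\in{\cal V}_t$ with $\ee^{-\overline V(x)}\le\ee^{-V(x)}/t$. Therefore
$$E_\omega(T_1\wedge t)\le3\sum_{x\in{\cal V}_t}\ee^{-V(x)}.$$

Fix $\alpha>0$. The probability that $S$ stays above $-\alpha$ up to time $j/2$ is at most $C_\alpha j^{-1/2}$. Independently, the probability that it never drops by more than $\log t$ between times $j/2$ and $j-1$ is at most $C\ee^{-cj/(\log t)^2}$. Summing over $j$ and using \eqref{mto},
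$$\E\big[E_\omega(T_1\wedge t)\,{\bf 1}_{\{\inf V\ge-\alpha\}}\big]\le C_\alpha\log t .$$
We have $\inf V>-\infty$ a.s., since the martingale $\sum_{|x|=j}\ee^{-V(x)}$ is a.s. bounded. So for every $\eps>0$, almost surely,
$$E_\omega\Big[\frac{T_1}{(\log T_1)^{1+\eps}}\Big]\le C\sum_{i\ge0}2^{-i(1+\eps)}E_\omega\big(T_1\wedge\ee^{2^i}\big)<\infty .$$
This means that $\sum_\ell P_\omega\{T_1>\ell(\log\ell)^{1+\eps}\}<\infty$. By Feller's strong law \cite{Fel46}, $T_\ell=o(\ell(\log\ell)^{1+\eps})$ almost surely.

\medskip\noindent{\it Lower bound.} By Fact \ref{f:hs}, $\p\{T_\ell\ge c\,\ell\log\ell\}\ge c$ for large $\ell$. Let $j:=\lceil\eps\log i\rceil$ and $\ell':=\lfloor2^{i-1}\ee^{-C_0j}\rfloor$. For $|x|=j$, consider the total duration of the first $\ell'$ excursions from $\overleftarrow x$ into the subtree rooted at $x$. Under $\p$, given ${\cal F}_j$, these durations are independent copies of $T_{\ell'}$. By \eqref{gen} and the Borel--Cantelli lemma, $\p^*$-a.s. for all large $i$, one of them is at least $c\,\ell'\log\ell'$.

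By \eqref{gen} again, each excursion from $\pe$ hits a given vertex of generation $j$ with probability at least $\ee^{-C_0j}$. By Chernoff's bound, $\p^*$-a.s. for all large $i$, every such vertex is hit by at least $\ell'$ of the first $2^i$ excursions. Hence $T_{2^i}\ge c\,\ell'\log\ell'\ge c\,2^i\,i^{1-C_0\eps}$. We conclude by monotonicity, since $\eps$ is arbitrary. \qed

\pf{ of Theorem \ref{t:as}} We have $\log\ell_n=u_n+o(\log\log n)$, $\p^*$-a.s. This follows from Lemma \ref{l:time} if $\theta=1$, and from the law of large numbers if $\theta<1$. The sequence $(\ell_n)$ takes every integer value, and $X^*_{T_\ell}=H^*_\ell$. The theorem now follows from \eqref{sand} and Lemma \ref{l:records}. \qed

\end{document}
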